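\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{mathtools}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aR}{\mathcal{R}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\pse}{\mathrm{PE}}

\title{Short Proofs for Discounted-Sum Monitoring}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Quantitative automata}
\keywords{Runtime monitoring, discounted sums, register machines, lower bounds}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
A monitor for a discounted sum must judge an infinite stream from a finite part of it.
Cano, Henzinger, Kueffner, and Sara\c{c} showed that one number, the horizon $\tau^*$, gives the cost of doing so with tolerance $\varepsilon$: it is the optimal verdict delay and, for future-only sums, the worst-case number of affine registers.
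We give a short, self-contained proof of this result, in which both lower bounds come from constant inputs.
The register bound follows from a single perturbation of a constant stream, with no induction and no estimates.
The same argument extends it from one family of hard instances to all nondegenerate future-only instances.
We also give short proofs of the two other lower bounds of that paper, on exact monitoring and on statistical precision.
The latter avoids a faulty inequality in the original proof and has explicit constants.
\end{abstract}

\section{Introduction}

A runtime monitor for a numerical signal often has to judge how the signal behaves \emph{around} a given time.
Discounted sums express this by weighting each value geometrically in its distance from that time.
Since the sum depends on values that have not been seen, the monitor pays in two ways.
\begin{enumerate}[(i)]
\item \emph{Delay:} it has to wait until the unseen values carry little weight.
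\item \emph{Memory:} while waiting, it has to keep enough information to settle every open position.
\end{enumerate}
Cano, Henzinger, Kueffner, and Sara\c{c}~\cite{CHKS} proved that one explicit horizon $\tau^*$ governs both costs.
They do not single out a main theorem by name.
We take it to be this pair of tight bounds, which appear below as Theorem~\ref{thm:delay} and Corollary~\ref{cor:hard}, and we prove it more simply.
We do the same for the two other lower bounds announced in their abstract.
No result of~\cite{CHKS} is used.

\subparagraph{Deterministic Discounted Monitoring.}
To achieve delay $\tau^*$, a monitor can replace every unseen value by the midpoint of the input range and test the resulting number.
To rule out a smaller delay, it is enough to feed the monitor a constant prefix.

\subparagraph{Statistical Discounted Monitoring.}
For random inputs, the precision of a monitor is limited by how well two nearby distributions can be told apart.
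We bias each observation in proportion to its discount weight and apply the Cauchy--Schwarz inequality once.

\subparagraph{Register Complexity.}
The memory lower bound is the harder half of the main result.
The proof in~\cite{CHKS} builds a special family of words whose discounted windows all lie near a threshold.
It then perturbs one of them in a direction that the registers cannot see.
We keep the perturbation and remove the construction: a constant stream already has the same value in every window.

\begin{example}[One Register, Horizon Two]
Consider the requirement $x_t+\frac12x_{t+1}+\frac14x_{t+2}<\frac78$ for all $t\geq0$.
The constant stream $\frac12$ lies exactly on the threshold, so the constant stream $\frac12-e$ is safe for small $e>0$.
Suppose that after two steps a machine remembers only $x_0+\frac12x_1$.
Adding $e\cdot(-\frac78,\frac74)$ to the first two inputs leaves this number unchanged.
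But it raises the window at $t=1$ to $\frac78$, a violation that the machine cannot detect.
\end{example}

\subparagraph{Contributions.}
We provide the following, with complete proofs in the appendix.
\begin{enumerate}
\item Direct proofs that exact monitoring has unbounded delay (Theorem~\ref{thm:exact}) and that approximate monitoring has optimal delay $\tau^*$ (Theorem~\ref{thm:delay}).
\item A short proof of the statistical minimax bound, with constants $1/3$ and $2$ (Theorem~\ref{thm:minimax}).
\item A short proof of the tight register bound, valid for every future discount factor and every nondegenerate target (Theorem~\ref{thm:registers}).
\end{enumerate}

\section{Monitoring Discounted Sums}
\label{sec:deterministic}

\subsection{Discounted Sum Property}

Our definitions follow~\cite{CHKS}.
An \emph{input setting} $(\aR,r,s)$ consists of a nonempty bounded set $\aR\subset\RN$ and discount factors $r,s\in[0,1)$.
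Write $m=\inf\aR$, $M=\sup\aR$, and $d_\aR=M-m$.
The \emph{discounted sum} of $w=(x_i)_{i\in\ZN}\in\aR^\ZN$ at time $t$ is
\[
S_t(w)\coloneqq\sum_{i\geq1}r^ix_{t-i}+x_t+\sum_{i\geq1}s^ix_{t+i}.
\]
For $0\leq t\leq n$, let $S_t(w_{0:n})$ be the part of this sum contributed by the prefix $w_{0:n}=(x_0,\dots,x_n)$.
The total weight and the weight outside this prefix are, respectively,
\[
\lambda\coloneqq1+\frac r{1-r}+\frac s{1-s}
\qquad\text{and}\qquad
\gamma_{t,n}\coloneqq\frac{r^{t+1}}{1-r}+\frac{s^{n-t+1}}{1-s}.
\]
All discounted sums lie in $J\coloneqq\lambda[m,M]$.
The \emph{uncertainty set} of a prefix $u\in\aR^{n+1}$ is
$U_t(u)\coloneqq\{S_t(w):w\in\aR^\ZN,\ w_{0:n}=u\}$.

\subsection{Monitoring Problem}

Fix a target interval $\aI$.
A \emph{monitor} maps each prefix $w_{0:n}$ and position $t\in\{0,\dots,n\}$ to $\top$, $\bot$, or $?$.
The first two answers are \emph{verdicts}.

\subsubsection{Sound Monitors}

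A monitor is \emph{sound} if, on every stream $w$, the answer $\top$ implies $S_t(w)\in\aI$ and the answer $\bot$ implies $S_t(w)\notin\aI$.
An input setting is \emph{proper} if every interval contained in $[m,M]\setminus\aR$ has length at most $\min\{\frac r{1-r},\frac s{1-s}\}\,d_\aR$.

\begin{restatable}[Unbounded exact delay~\cite{CHKS}]{theorem}{Exact}
\label{thm:exact}
Let $(\aR,r,s)$ be proper, with $\aR$ compact and $r+s>0$, and suppose that $J$ meets both $\aI$ and its complement.
For all $0\leq t\leq n$, there is $u\in\aR^{n+1}$ such that $U_t(u)$ meets both $\aI$ and its complement.
Hence no sound monitor gives a verdict for $t$ while reading $u$.
\end{restatable}

The reason is connectedness: if every prefix settled the question, then $J$ would split into two nonempty compact sets.

\subsubsection{Approximately Sound Monitors}

\begin{definition}[$\varepsilon$-approximately sound monitor]
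For $\varepsilon>0$, let $\aI_{+\varepsilon}\coloneqq\aI+[-\varepsilon,\varepsilon]$ and $\aI_{-\varepsilon}\coloneqq\{y:[y-\varepsilon,y+\varepsilon]\subseteq\aI\}$.
A monitor is \emph{$\varepsilon$-approximately sound} if, on every stream $w$, the answer $\top$ implies $S_t(w)\in\aI_{+\varepsilon}$ and the answer $\bot$ implies $S_t(w)\notin\aI_{-\varepsilon}$.
\end{definition}

For $\aI=(L,U)$ these sets are $(L-\varepsilon,U+\varepsilon)$ and $(L+\varepsilon,U-\varepsilon)$, as in~\cite{CHKS}.
The form above also covers targets that are not open.

\begin{restatable}[Optimal delay~\cite{CHKS}]{theorem}{Delay}
\label{thm:delay}
Let $(\aR,r,s)$ be an input setting, $\varepsilon>0$, and $T\in\NN$.
Let $\tau^*$ be the least $\tau\in\NN$ with $d_\aR\,\gamma_{T,T+\tau}\leq2\varepsilon$, or $\infty$ if there is none.
\begin{enumerate}
\item If $\tau^*<\infty$, some $\varepsilon$-approximately sound monitor gives a verdict for each $t\geq T$ by time $t+\tau^*$.
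\item Suppose that $\aR=[m,M]$ with $m<M$, and that $J$ meets both $\aI_{-\varepsilon}$ and the complement of $\aI_{+\varepsilon}$.
For each $\tau<\tau^*$, there is a stream on which no $\varepsilon$-approximately sound monitor gives a verdict for $T$ by time $T+\tau$.
\end{enumerate}
\end{restatable}

For the first part, the midpoint estimate errs by at most $d_\aR\gamma_{t,n}/2$.
For the second, the uncertainty interval of a constant prefix slides across all of $J$ as the constant varies, and at some point it straddles the tolerance zone.
The original proof is also elementary and uses the same comparison with $2\varepsilon$.
Ours dispenses with its rescaling, its case analysis of feasible partial sums, and its appeal to the general description of uncertainty sets.

\section{Statistical Discounted Monitor}
\label{sec:statistical}

\subparagraph{Setting.}
Fix $0\leq t\leq n$ and $\sigma>0$.
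Write $S_t(w_{0:n})=\sum_{i=0}^nv_ix_i$, so that $v_i=r^{t-i}$ for $i<t$, $v_t=1$, and $v_i=s^{i-t}$ for $i>t$.
For an error probability $\delta$, put
\[
\eta\coloneqq\sum_iv_i,\qquad
\omega\coloneqq\sum_iv_i^2,\qquad
\pse\coloneqq\sqrt{2\sigma^2\omega\log(2/\delta)}.
\]
Let $\mathcal D_\sigma$ be the class of product laws of $X=(X_0,\dots,X_n)$ on $\aR^{n+1}$ with \emph{$\sigma$-sub-Gaussian} coordinates, meaning that $\expe\,e^{z(X_i-\expe X_i)}\leq e^{z^2\sigma^2/2}$ for all real $z$.
Under a product law $P$, the expected discounted sum of~\cite{CHKS} is $\mu(P)=\sum_iv_i\expe_PX_i$.
Let $\mathsf{CI}_\sigma(\delta)$ be the set of interval-valued maps $I$ with $P(\mu(P)\notin I(X))\leq\delta$ for all $P\in\mathcal D_\sigma$.
We write $|I(X)|$ for the length of the interval.

\begin{restatable}[Minimax precision]{theorem}{Minimax}
\label{thm:minimax}
If $\aR$ contains a closed interval of length $2\sigma$ and $0<\delta<1/4$, then
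\[
\tfrac13\min(\sigma\eta,\pse)
\;\leq\;
\inf_{I\in\mathsf{CI}_\sigma(\delta)}\ \sup_{P\in\mathcal D_\sigma}\expe_P|I(X)|
\;\leq\;
2\min(d_\aR\eta,\pse).
\]
The same holds if the interval is not closed.
\end{restatable}

This is stated in~\cite{CHKS} with unspecified universal constants.
The proof there uses biases truncated coordinate by coordinate, a bound on the Kullback--Leibler divergence, and two testing inequalities for two ranges of $\delta$.
We use biases proportional to $v_i$ and one testing inequality.

\begin{remark}
The original proof also uses
$\sum_i\min(|w_i|,w_i^2/a)\geq AC/(A+C)$, where $A=\|w\|_1$ and $C=\|w\|_2^2/a$.
This fails for general weights.
With one weight $1$, another $10^4$ weights equal to $10^{-2}$, and $a=1/10$, the left side is $11$ and the right side is $2020/121>16$.
We rely instead on the fact that discount weights satisfy $\eta\leq3\omega$.
\end{remark}

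\section{Register Complexity of Discounted-Sum Monitoring}
\label{sec:registers}

\subparagraph{Safety Formulation.}
A \emph{future-only instance} $\aP$ has $\aR=[0,1]$, $r=0$, $0<s<1$, a target $\aI=(L,U)$ with $L<U$, and a tolerance $\varepsilon>0$.
Its \emph{horizon} $k$ is the value of $\tau^*$ for $T=0$.
Its \emph{language} $\aL(\aP)$ consists of the streams $x\in[0,1]^\omega$ with $U_t(x_{0:t+k})\subseteq\aI_{+\varepsilon}$ for all $t\geq0$.
Put
\[
V_t(x)\coloneqq\sum_{i=0}^ks^ix_{t+i},\qquad
A\coloneqq\sum_{i=0}^ks^i,\qquad
\alpha\coloneqq L-\varepsilon,\qquad
\beta\coloneqq U+\varepsilon-\frac{s^{k+1}}{1-s}.
\]
The least and greatest elements of $U_t(x_{0:t+k})$ are $V_t(x)$ and $V_t(x)+s^{k+1}/(1-s)$, obtained by continuing with zeros and with ones.
Therefore
\begin{equation}
\label{eq:language}
\aL(\aP)=\{x\in[0,1]^\omega:\alpha<V_t(x)<\beta\text{ for all }t\geq0\}.
\end{equation}
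The definition of the horizon gives $\beta-\alpha\geq U-L>0$.

We call $\aP$ \emph{nondegenerate} if $\alpha$ or $\beta$ lies in $(0,A)$.
This excludes only the instances whose language is empty or contains all of $(0,1)^\omega$.

\subparagraph{Affine Register Machines.}
We use the machine model of~\cite{CHKS} unchanged.

\begin{definition}[Affine register machine]
An \emph{affine register machine} (ARM) has finitely many locations, real-valued registers, and transitions, together with an initial location and initial register values.
Each transition carries a guard and an update.
The guard is a finite conjunction of strict affine inequalities in the registers and the current input.
The update simultaneously assigns to each register an affine function of the same quantities.
For each location, register valuation, and input, at most one transition is enabled.
The machine \emph{recognizes} the set of streams on which it never blocks.
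\end{definition}

\subparagraph{Sufficiency and Necessity.}
The horizon is the exact register complexity of every nondegenerate instance.

\begin{restatable}[Optimal register count]{theorem}{Registers}
\label{thm:registers}
Let $\aP$ be a future-only instance with horizon $k\geq1$.
\begin{enumerate}
\item Some ARM with $k$ registers recognizes $\aL(\aP)$.
\item If $\aP$ is nondegenerate, no ARM with fewer than $k$ registers recognizes $\aL(\aP)$.
\end{enumerate}
\end{restatable}

\begin{restatable}[Future-only lower bound~\cite{CHKS}]{corollary}{Hard}
\label{cor:hard}
For each $k\geq1$, the instance $\aP_k$ with $s=\frac12$, $\aI=(0,1)$, and $\varepsilon=2^{-(k+1)}$ has horizon $k$, and the least number of registers of an ARM recognizing $\aL(\aP_k)$ is $k$.
\end{restatable}

The lower bound follows the strategy of~\cite{CHKS}: fix the control path near a threshold, take a direction in the kernel of the register map, and inspect its last nonzero coordinate.
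What is new is the witness.
The original uses a nonconstant family of prefixes with a tailored suffix.
Checking it takes a recurrence between windows, two backward inductions, and norm estimates for several coupled parameters.
We use a constant stream, all of whose windows are equal by definition.
One small parameter serves both as its offset from the threshold and as the size of the perturbation, so none of these steps is needed.

\subparagraph{Scope.}
Like the original bound, Theorem~\ref{thm:registers} concerns the particular language $\aL(\aP)$.
We do not address the case $r,s>0$, which is left open in~\cite{CHKS}.

\section{Related Work}

The monitoring problems, the machine model, and the bounds reproved here are due to Cano et al.~\cite{CHKS}, whose proofs are the only earlier ones we know.
The statements above add only the explicit constants in Theorem~\ref{thm:minimax} and the range of instances in Theorem~\ref{thm:registers}(2).

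The values taken by discounted sums are studied in the theory of expansions in non-integer bases~\cite{Renyi} and in work on the target discounted-sum problem~\cite{BHO,BGRRV}.
For finite digit sets, the gap condition behind properness goes back to Pedicini~\cite{Pedicini}.
Our proof of Theorem~\ref{thm:exact} uses the classical digit-by-digit expansion, where~\cite{CHKS} uses a fixed point in the Hausdorff metric.
Estimating a quantity by the midpoint of its possible values is standard in optimal recovery~\cite{MR}.

Memory lower bounds commonly exhibit two prefixes that reach the same state but need different answers.
Lower bounds are known for counter monitors~\cite{FHS} and for approximate sums over sliding windows~\cite{BEFK}.
They count integer registers or bits, whereas an ARM stores real numbers.

The two-point method and the Hellinger inequality in our proof of Theorem~\ref{thm:minimax} are classical tools associated with Le Cam~\cite{LeCam}; see~\cite[Chapter~2]{Tsybakov}.
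The use of oppositely biased coins for this problem, and of point masses to pass to expected length, comes from~\cite{CHKS}.

\appendix

\section{Monitoring Discounted Sums}

\Exact*

\begin{proof}
For $q\in\{r,s\}$, let $K_q=\frac q{1-q}[m,M]$.
The compact set $\aR$ contains $m$ and $M$, and none of its gaps is longer than $K_q$.
Hence $\aR+K_q=[m,M]+K_q$, which gives $K_q=q(\aR+K_q)$.
Iterating this identity writes every point of $K_q$ as $\sum_{i\geq1}q^ia_i$ with $a_i\in\aR$.
Conversely, every such sum lies in $K_q$.
Thus
\[
U_t(u)=S_t(u)+\gamma_{t,n}[m,M]
\qquad\text{and}\qquad
\bigcup_{u\in\aR^{n+1}}U_t(u)=\aR+K_r+K_s=J.
\]
The intervals $U_t(u)$ have a common length, which is positive because $r+s>0$ and $J$ is not a single point.

Suppose that each $U_t(u)$ lies inside $\aI$ or inside its complement.
This divides $\aR^{n+1}$ into two classes.
Nearby prefixes have overlapping intervals, so both classes are relatively open, and therefore both are compact.
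The sets $J\cap\aI$ and $J\setminus\aI$ are obtained from the two classes by applying the continuous map $S_t$ and adding $\gamma_{t,n}[m,M]$.
They are therefore disjoint nonempty compact sets with union $J$, which is impossible for an interval.
\end{proof}

\Delay*

\begin{proof}
\textbf{(1) Upper bound.}
The monitor answers $?$ while $d_\aR\gamma_{t,n}>2\varepsilon$.
Otherwise it computes
\[
\hat S=S_t(w_{0:n})+\gamma_{t,n}\,\frac{m+M}2
\]
and answers $\top$ if $\hat S\in\aI$, and $\bot$ if not.
Every unseen value is within $d_\aR/2$ of the midpoint, so $|S_t(w)-\hat S|\leq d_\aR\gamma_{t,n}/2\leq\varepsilon$.
This gives approximate soundness.
For $t\geq T$ we have $\gamma_{t,t+\tau^*}\leq\gamma_{T,T+\tau^*}$, so the verdict arrives by time $t+\tau^*$.

\medskip\noindent
\textbf{(2) Lower bound.}
Let $\gamma=\gamma_{T,T+\tau}$ and $\ell=d_\aR\gamma>2\varepsilon$.
Take $y\in J\cap\aI_{-\varepsilon}$ and $z\in J\setminus\aI_{+\varepsilon}$.
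By symmetry assume $z<y$, and let $L=\inf\aI$, so that $z\leq L-\varepsilon$ and $y\geq L+\varepsilon$.
Replacing $z$ by $\max(z,L-\ell/2)$ and $y$ by $\min(y,L+\ell/2)$ preserves both memberships and ensures $y-z\leq\ell$.

The stream with value $a$ at positions $0,\dots,T+\tau$ and value $b$ elsewhere has discounted sum $(\lambda-\gamma)a+\gamma b$ at time $T$.
As $b$ ranges over $[m,M]$, these sums fill a closed interval of length $\ell$.
As $a$ ranges over $[m,M]$, that interval slides from the left end of $J$ to the right end.
For some $a$ it therefore contains both $y$ and $z$.
On this constant prefix, the completion with sum $y$ forbids $\bot$, and the completion with sum $z$ forbids $\top$.
\end{proof}

\section{Statistical Discounted Monitor}

We use Hoeffding's lemma~\cite{Hoeffding}: a random variable with values in an interval of length $2\sigma$ is $\sigma$-sub-Gaussian.

\Minimax*

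\begin{proof}
\textbf{Upper bound.}
The fixed interval $\eta[m,M]$ always contains $\mu(P)$.
Also, independence gives $\expe\,e^{z(S_t(X)-\mu(P))}\leq e^{z^2\sigma^2\omega/2}$.
By Markov's inequality with $z=\pm\pse/(\sigma^2\omega)$, the interval $S_t(X)\pm\pse$ misses $\mu(P)$ with probability at most $2e^{-\pse^2/(2\sigma^2\omega)}=\delta$.
Use the shorter of these two intervals.

\medskip\noindent
\textbf{Lower bound.}
Let $I\in\mathsf{CI}_\sigma(\delta)$, choose $c$ with $c\pm\sigma\in\aR$, and put
\[
\theta=\min\Bigl(\tfrac12,\ \tfrac14\sqrt{\log(2/\delta)/\omega}\Bigr).
\]
Let $P_+$ and $P_-$ be the product laws on $\{c-\sigma,c+\sigma\}^{n+1}$ with $P_\pm(X_i=c+\sigma)=(1\pm\theta v_i)/2$.
Both belong to $\mathcal D_\sigma$, and $\mu(P_\pm)=c\eta\pm\sigma\theta\omega$.

Suppose that no interval $I(x)$ contains both means.
Then every outcome $x$ is an error for $P_+$ or for $P_-$, so $p\coloneqq\sum_x\min(P_+(x),P_-(x))\leq2\delta$.
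The corresponding sum of maxima is $2-p$.
Using $e^{-2y}\leq1-y$ on $[0,\frac14]$ and then the Cauchy--Schwarz inequality, we obtain
\begin{align*}
(\delta/2)^{1/8}\leq e^{-2\theta^2\omega}
\leq\prod_i(1-\theta^2v_i^2)
&=\Bigl(\sum_x\sqrt{P_+(x)P_-(x)}\Bigr)^2\\
&\leq p(2-p)\leq4\delta(1-\delta).
\end{align*}
This is false for $\delta=\frac14$, since $(3/4)^8<1/8$.
It is then false for all smaller $\delta$, because $\delta^{7/8}(1-\delta)$ increases on $(0,\frac14]$.

Hence some $I(x)$ contains both means.
The point mass at $x$ belongs to $\mathcal D_\sigma$, so
\[
\sup_{P\in\mathcal D_\sigma}\expe_P|I(X)|\geq2\sigma\theta\omega=\min\bigl(\sigma\omega,\ \pse/\sqrt8\bigr).
\]
Bounding each odd power by the preceding even power gives $\sum_{i=0}^Nq^i\leq2\sum_{i=0}^Nq^{2i}$ for $q\in[0,1)$.
Applied to $r$ and $s$, this yields $\eta+1\leq2(\omega+1)$.
As $\omega\geq1$, we get $\eta\leq3\omega$, and the lower bound follows.

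If the interval in $\aR$ is not closed, apply this lower bound to $\mathcal D_{\sigma'}\subseteq\mathcal D_\sigma$ for $\sigma'<\sigma$, and let $\sigma'\uparrow\sigma$.
\end{proof}

\section{Register Complexity of Discounted-Sum Monitoring}

\Registers*

\begin{proof}
\textbf{(1) Upper bound.}
The registers $y_0,\dots,y_{k-1}$ hold the last $k$ inputs, oldest first, and shift at each step.
The locations count the first $k$ steps, during which nothing is tested.
Each later input $\varsigma$ must pass the guard $\alpha<\sum_{i<k}s^iy_i+s^k\varsigma<\beta$.
By~\eqref{eq:language}, this machine recognizes $\aL(\aP)$.

\medskip\noindent
\textbf{(2) Lower bound.}
Suppose that an ARM with fewer than $k$ registers recognizes $\aL(\aP)$.
Choose $c\in(0,1)$ with $cA\in\{\alpha,\beta\}$.
For all small $h\neq0$ of the appropriate sign, $(c+h)A\in(\alpha,\beta)$, so the constant stream $(c+h)^\omega$ is accepted.
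It remains accepted if its first $k$ letters are changed to $c$, because every window still has a letter $c+h$ among its $k+1$ letters.
In particular, the machine reads $\mathbf c=(c,\dots,c)\in\RN^k$ without blocking.

Along the $k$ transitions taken on $\mathbf c$, the register values are affine in the inputs, and the guards are finitely many strict affine inequalities in the inputs.
All prefixes $u$ near $\mathbf c$ therefore take these same transitions, and end in the same location with register values $Bu+b$, for a fixed matrix $B$ and vector $b$.
Since $B$ has fewer than $k$ rows, its kernel contains a nonzero vector $d=(d_0,\dots,d_{k-1})$.
Scale $d$ so that its last nonzero entry is $d_j=A$, and extend it by zeros to an infinite sequence.
Then $V_j(d)=A$.

Now compare
\[
x=(c+h)^\omega\qquad\text{and}\qquad x'=x-hd.
\]
As $h\to0$, the first $k$ letters of both streams tend to $\mathbf c$.
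For small $h$, both streams thus lie in $[0,1]^\omega$ and, since $Bd=0$, reach the same location and register values after $k$ steps.
Their remaining letters agree, so the machine accepts $x'$ along with $x$.
But
\[
V_j(x')=(c+h)A-hA=cA\in\{\alpha,\beta\},
\]
so $x'\notin\aL(\aP)$ by~\eqref{eq:language}, a contradiction.
\end{proof}

\Hard*

\begin{proof}
Here $\gamma_{0,\tau}=2^{-\tau}$ and $2\varepsilon=2^{-k}$, so the horizon is $k$.
Moreover, $A=2-2^{-k}$ and $\beta=1-2^{-(k+1)}=A/2$.
Thus $\aP_k$ is nondegenerate, and Theorem~\ref{thm:registers} applies.
\end{proof}

\end{document}
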